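\documentclass{amsart}

\usepackage{amssymb}
\usepackage{palatino}
\usepackage{mathrsfs}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\Aff}{\mathbf{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Component groups of unipotent centralizers by a density argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $u$ be a unipotent element of a connected reductive group in good
  characteristic. McNinch and Sommers parametrized the conjugacy classes
  of the component group $A(u)$ by means of pseudo-Levi subgroups. We give
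  a short proof of their theorem from the basic theory of linear algebraic
  groups. It uses neither the Bala--Carter theorem, nor associated
  cocharacters, nor a Levi decomposition of the centralizer, nor
  Springer's isomorphism.

  In bad characteristic $p$, the same argument parametrizes the classes
  of elements of $A(u)$ whose order is prime to $p$.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of characteristic $p\ge 0$,
and we fix a connected reductive group $G$ over $k$. No condition is placed
on $p$ except where one is stated.

The purpose of this note is to simplify the proof of the main theorem of
McNinch and Sommers \cite{MS}, which goes back to Sommers \cite{Sommers}
for simple adjoint groups over $\mathbf{C}$. Its statement needs some
terminology.

Subgroups of the form $C_G^o(s)$, with $s\in G$ semisimple, are called
\emph{pseudo-Levi} subgroups. Let $L$ be one of them and let $Z$ be its
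center. A unipotent $u\in L$ is \emph{distinguished in $L$} when $Z^o$ is a
maximal torus of $C_L(u)$. By a \emph{triple} we shall mean
\[
  (L,tZ^o,u),
\]
with $L$ pseudo-Levi, $u$ distinguished unipotent in $L$, and $t$ an
element of the center $Z$ of $L$ such that $C_G^o(tZ^o)=L$. By a
\emph{pair} we shall mean $(u,x)$, with $u\in G$ unipotent and
$x\in A(u)=C_G(u)/C_G^o(u)$. We view $x$ as a connected component of
$C_G(u)$. For any triple we have $Z^o\subset C_G^o(u)$, so we may put
\[
  \Phi(L,tZ^o,u)=(u,\,tC_G^o(u)).
\]
The group $G$ acts on triples and on pairs by conjugation, and $\Phi$ is
equivariant.

\begin{theorem}[McNinch--Sommers]
  \label{thm:main}
  If $p$ is good for $G$, then $\Phi$ induces a bijection from the set of
  $G$-orbits of triples onto the set of $G$-orbits of pairs.
\end{theorem}

The proof is completed in \S\ref{sec:proof}. Its main point is that a
triple with last entry $u$ is the same thing as a coset $tS$, where
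$t\in C_G(u)$ is semisimple and $S$ is a maximal torus of $C_G(u,t)$
(\S\ref{sec:triples}). In any linear algebraic group, two such cosets in
the same component are conjugate, because two non-empty open subsets of
that component must meet (\S\ref{sec:cartan}). This gives injectivity.
Good characteristic is needed only to find a semisimple element in each
component (\S\ref{sec:log}).

\begin{rem}
  In \cite{MS}, injectivity is obtained by moving the problem into a Levi
  factor of $C_G(u)$. This requires associated cocharacters, and with them
  Pommerening's proof of the Bala--Carter theorem; Premet's work on Levi
  factors of centralizers; a comparison of the cocharacters associated to
  $u$ in $L$ and in $G$, based on Jantzen's version of a theorem of Mostow;
  and Steinberg's theorem on semisimple automorphisms. Premet
  \cite{Premet} independently extended the results of Sommers to good
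  characteristic, using Kempf--Rousseau theory. The density argument
  applies to $C_G(u)$ itself and makes all of these tools unnecessary.
\end{rem}

\begin{rem}
  Apart from the textbook facts in \S\ref{sec:facts} and the structure and
  classification of reductive groups, everything we use is proved below.
  The only step that goes by cases is the classical non-degeneracy of
  certain trace forms (Lemma~\ref{lem:log}). Sections \ref{sec:cartan} and
  \ref{sec:log} give direct proofs of statements that are known in
  substance; the sources are named there. What this note adds is the
  reduction of Theorem~\ref{thm:main} to those statements, and with it the
  extension to bad characteristic in \S\ref{sec:bad}. We do not treat the
  further result of \cite{MS} that compares $A(u)$ with its counterpart
  over $\mathbf{C}$.
\end{rem}

\section{Linear algebraic groups}
\label{sec:facts}

Groups are identified with their $k$-points, so centralizers are reduced.
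For a subset $D$ of a linear algebraic group $H$, we write $C_H(D)$ for its
pointwise centralizer and $C_H^o(D)$ for the identity component of
$C_H(D)$. The Jordan decomposition of $h\in H$ is $h=h_sh_u$. We use the
following facts.
\begin{enumerate}
\item[(F1)] If $t\in H$ is semisimple, then $\Lie C_H(t)$ is the space of
  fixed vectors of $\Ad(t)$ in $\Lie H$ \cite[9.1]{Borel}.
\item[(F2)] If $H$ is connected and has a central maximal torus $S$, then
  its unipotent elements form a closed connected subgroup $H_u$, and
  $H=S\times H_u$ \cite[10.6, 11.5]{Borel}.
\item[(F3)] If $H$ is connected, then each $h\in H$ lies in a Borel
  subgroup, and $h\in C_H^o(h_s)$ \cite[11.10, 11.12]{Borel}.
\item[(F4)] A pseudo-Levi subgroup is reductive \cite[II.4.1]{SS}. Hence
  its center $Z$ consists of semisimple elements, and $Z^o$ is a torus.
\item[(F5)] A morphism of smooth irreducible varieties whose differential
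  is surjective at some point is dominant. The image of a dominant morphism
  of irreducible varieties contains a non-empty open set
  \cite[4.3.6, 1.9.5]{Springer}.
\end{enumerate}

Finally, $p$ is \emph{good} for $G$ if the following hold for the root
system of $G$: $p\ne2$ if some component is not of type $A$; $p\ne3$ if
some component is exceptional; and $p\ne5$ if some component is $E_8$.

\section{Cartan cosets}
\label{sec:cartan}

In this section $H$ is any linear algebraic group; it need not be connected
or reductive. An element $s$ of a subset $D\subset H$ is \emph{generic in
$D$} (for $H$) if $C_H(s)=C_H(D)$. It is then also generic for every closed
subgroup of $H$ containing $D$.

\begin{lem}
  \label{lem:generic}
  Let $t\in H$ be semisimple and let $S\subset C_H(t)$ be a torus. Then
  $D=tS$ consists of semisimple elements, and it has a dense open subset
  consisting of generic elements.
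\end{lem}

\begin{proof}
  Embed $H$ in $\GL_n$ so that $t$ and $S$ are diagonal, and let
  $\chi_1,\dots,\chi_n:D\to k$ be the diagonal entries. A matrix $(m_{ij})$
  commutes with $s\in D$ exactly when $m_{ij}=0$ for all $i,j$ with
  $\chi_i(s)\neq\chi_j(s)$. So $s$ is generic provided that
  $\chi_i(s)\ne\chi_j(s)$ whenever the functions $\chi_i$ and $\chi_j$
  differ. These are finitely many non-empty open conditions on the
  irreducible variety $D$.
\end{proof}

A \emph{Cartan coset} of $H$ is a subset $tS$, where $t\in H$ is semisimple
and $S$ is a maximal torus of $C_H(t)$. It lies in the component $tH^o$.

\begin{lem}
  \label{lem:recover}
  Let $s$ be generic in the Cartan coset $D=tS$. Then $S$ is central in
  $C_H(s)$ and is its only maximal torus. In particular, $D=sS$ is the only
  Cartan coset in which $s$ is generic.
\end{lem}

\begin{proof}
  We have $S\subset C_H(s)=C_H(t)\cap C_H(S)$. Thus $S$ is central in
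  $C_H(s)$, and it is a maximal torus there because it is one in $C_H(t)$.
  A central maximal torus contains every other torus.
\end{proof}

\begin{prop}
  \label{prop:conjugacy}
  Two Cartan cosets in the same component of $H$ are conjugate under $H^o$.
\end{prop}

\begin{proof}
  Let $D=tS$ be a Cartan coset in the component $x$. We claim that for all
  $g$ in a non-empty open subset of $x$, the element $g_s$ is generic in
  some $H^o$-conjugate of $D$.

  By Lemmas \ref{lem:generic} and \ref{lem:recover} we may take $t$ to be
  generic. Then $Q=C_H^o(t)$ centralizes $D$, and $Q=S\times Q_u$ by (F2).
  The morphism
  \[
    H^o\times Q\to H^o,\qquad (h,q)\mapsto t^{-1}\,h\,tq\,h^{-1}
  \]
  has differential $(X,Y)\mapsto(\Ad(t^{-1})-1)X+Y$ at $(1,1)$. This is
  surjective, since $\Ad(t^{-1})$ is diagonalizable and its fixed space is
  $\Lie Q$ by (F1). As $tQ=DQ_u$, it follows from (F5) that
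  \[
    H^o\times D\times Q_u\to x,\qquad (h,s,v)\mapsto h\,sv\,h^{-1}
  \]
  is dominant. It stays dominant when $s$ is restricted to a dense open set
  of generic elements of $D$, so the image of this restriction contains a
  non-empty open subset of $x$. The semisimple part of $hsvh^{-1}$ is
  $hsh^{-1}$, which is generic in $hDh^{-1}$. The claim follows.

  Now let $D'$ be a second Cartan coset in $x$. Since $x$ is irreducible,
  the open sets attached to $D$ and $D'$ have a common point $g$. Then
  $g_s$ is generic both in an $H^o$-conjugate of $D$ and in an
  $H^o$-conjugate of $D'$. These two conjugates are equal by
  Lemma~\ref{lem:recover}.
\end{proof}

\begin{rem}
  The method is Chevalley's classical one for the conjugacy of Cartan
  subalgebras. Cosets of this kind belong to the theory of Cartan subgroups
  of disconnected groups, due to de Siebenthal \cite{deS} and Segal
  \cite{Segal} in the compact case. For reductive algebraic groups see
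  Mohrdieck \cite{Mohrdieck} and Lusztig \cite[1.14]{Lusztig}; a version
  for non-reductive groups is indicated in \cite[1.27]{Lusztig}, by passage
  to the reductive quotient.
\end{rem}

\section{Triples as Cartan cosets}
\label{sec:triples}

\begin{prop}
  \label{prop:dictionary}
  Let $u\in G$ be unipotent and put $H=C_G(u)$. Then
  $(L,tZ^o,u)\mapsto tZ^o$ is an $H$-equivariant bijection from the triples
  with last entry $u$ onto the Cartan cosets of $H$.
\end{prop}

\begin{proof}
  We use the following observation twice: if $t\in H$ and $L=C_G^o(t)$,
  then
  \begin{equation}
    \label{eq:tori}
    \text{$C_H(t)$ and $L\cap H$ contain the same tori.}
  \end{equation}
  Indeed $L\cap H\subset C_H(t)$, and a torus centralizing $t$ lies in $L$.

  Let $(L,tZ^o,u)$ be a triple; then $tZ^o\subset H$. By (F4) and
  Lemma~\ref{lem:generic} we may choose $t$ generic for $G$ in its coset,
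  so that $L=C_G^o(t)$. As $u$ is distinguished, $Z^o$ is a maximal torus
  of $L\cap H$, hence of $C_H(t)$ by \eqref{eq:tori}. So $tZ^o$ is a Cartan
  coset of $H$. The map is clearly equivariant, and it is injective because
  $L=C_G^o(tZ^o)$.

  Conversely, let $D=tS$ be a Cartan coset of $H$. By Lemmas
  \ref{lem:generic} and \ref{lem:recover} we may again take $t$ generic for
  $G$. Then $L=C_G^o(D)=C_G^o(t)$ is a pseudo-Levi subgroup, with center
  $Z$ say. By (F3), $L$ contains $tu$, and therefore its Jordan components
  $t$ and $u$. It also contains $S$. Since $L$ centralizes $D$, we get
  $t\in Z$ and $S\subset Z^o$. But $Z^o$ is a torus in $L\cap H$, and $S$
  is a maximal torus of $L\cap H$ by \eqref{eq:tori}. Hence $S=Z^o$ and $u$
  is distinguished in $L$. Thus $(L,D,u)$ is a triple.
\end{proof}

\begin{rem}
  The construction of a triple from $t$ and $S$ is the one that McNinch and
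  Sommers use for surjectivity \cite[\S8]{MS}, and a form of
  Lemma~\ref{lem:generic} appears in \cite[\S6]{MS}.
\end{rem}

\section{Semisimple elements in the components of a centralizer}
\label{sec:log}

Write $\glie=\Lie G$. A \emph{quasi-logarithm} for $G$ is a $G$-equivariant
morphism $\lambda:G\to\glie$ with $\lambda(1)=0$ whose differential at $1$
is the identity.

\begin{lem}
  \label{lem:log}
  Let $G$ be a direct product of groups $\GL_n$, $\SO_n$, $\Sp_{2n}$ and
  simply connected exceptional groups. Assume that $p$ is good, and that
  $p\ne2$ if an orthogonal or symplectic factor occurs. Then $G$ has a
  quasi-logarithm.
\end{lem}

\begin{proof}
  We may assume that there is one factor. It is enough to find a
  representation $\rho$ for which the form
  $\beta(X,Y)=\tr(d\rho(X)\,d\rho(Y))$ on $\glie$ is non-degenerate, for
  then a quasi-logarithm is defined by
  \[
    \beta(\lambda(g),Y)=\tr\bigl((\rho(g)-1)\,d\rho(Y)\bigr)
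    \qquad (Y\in\glie).
  \]

  Such representations are well known \cite[I.5.3]{SS}; here is the
  verification. For the classical groups take the natural representation.
  The form $\tr(XY)$ is non-degenerate on the space of all matrices. In the
  orthogonal and symplectic cases $\glie$ is the $(-1)$-eigenspace of the
  involution $X\mapsto X^*$, which preserves this form, so $\beta$ is
  non-degenerate as $p\ne2$.

  For $G_2,F_4,E_6,E_7,E_8$ take $\rho=\Ad$. In a Chevalley basis the
  Killing form $\beta$ is, respectively, $8,18,24,36,60$ times the integral
  invariant form for which short coroots have square length $2$. For the
  latter form, the Gram determinant of the simple coroots is respectively
  $3,4,3,2,1$. The root vectors $X_\alpha$ and $X_{-\alpha}$ pair to $1$,
  $2$ or $3$, and all other pairings with a root vector vanish. None of the
  numbers listed is divisible by a good prime.
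\end{proof}

\begin{prop}
  \label{prop:connected}
  Let $p$ be good for $G$, and let $U$ be the unipotent radical of a Borel
  subgroup $B$. Then $U\cap C_G(g)$ is connected for every $g\in G$.
\end{prop}

\begin{proof}
  Let $f:G\to\bar G$ be a surjective homomorphism with central kernel. The
  kernel consists of semisimple elements, so $f$ is injective on unipotent
  elements, by uniqueness of the Jordan decomposition. Hence a unipotent
  $v$ commutes with $g$ if and only if $f(v)$ commutes with $f(g)$, and $f$
  restricts to a bijective homomorphism
  \[
    U\cap C_G(g)\to f(U)\cap C_{\bar G}(f(g)).
  \]
  One of these groups is connected if and only if the other is. So the
  proposition holds for $G$ if and only if it holds for $\bar G$. By the
  classification, $G$ has the same adjoint group as one of the products in
  Lemma~\ref{lem:log}. We may therefore assume that $G$ has a
  quasi-logarithm $\lambda$.

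  We first show that $\lambda$ maps $U$ isomorphically onto $\Lie U$. Fix a
  maximal torus $T\subset B$. Use the coordinates
  $\prod_{\alpha>0}x_\alpha(c_\alpha)$ on $U$ given by the root subgroups,
  and a basis of $\glie$ made of the vectors $X_\alpha=dx_\alpha(1)$ and a
  basis of $\Lie T$. The coordinate of $\lambda|_U$ along a basis vector of
  weight $\mu$ is a polynomial in the $c_\alpha$ without constant term. By
  $T$-equivariance, each of its monomials $c_{\alpha_1}\cdots c_{\alpha_m}$
  satisfies $\alpha_1+\dots+\alpha_m=\mu$. So this coordinate is zero
  unless $\mu$ is a positive root. In that case, since $d\lambda_1$ is the
  identity, it equals $c_\mu$ plus a polynomial in those $c_\alpha$ for
  which $\alpha$ has smaller height than $\mu$. Such a triangular system
  has a polynomial inverse.

  Now let $v\in U\cap C_G(g)$, and put $Y=\lambda(v)$, so that
  $\Ad(g)Y=Y$. There is a morphism $\gamma:\Aff^1\to U$ with
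  $\lambda(\gamma(a))=aY$, and it satisfies $\gamma(0)=1$ and
  $\gamma(1)=v$. The conjugate curve $\delta(a)=g\gamma(a)g^{-1}$ also
  satisfies $\delta(0)=1$ and $\lambda(\delta(a))=aY$. The coordinates of
  $\lambda$ form a system of local parameters for $G$ at $1$. Expanding any
  $F\in k[G]$ as a power series in them, we see that the polynomials
  $F\circ\gamma$ and $F\circ\delta$ have the same expansion at $a=0$, and
  so are equal. Thus $\gamma=\delta$, which means that $\gamma$ joins $1$
  to $v$ inside $U\cap C_G(g)$.
\end{proof}

\begin{cor}
  \label{cor:semisimple}
  If $p$ is good for $G$ and $g\in G$, then every component of $C_G(g)$
  contains a semisimple element.
\end{cor}

\begin{proof}
  Let $h\in C_G(g)$. By (F3), $h_u$ lies in the unipotent radical $U$ of
  some Borel subgroup. Then $h_u\in U\cap C_G(g)\subset C_G^o(g)$ by
  Proposition~\ref{prop:connected}, so $h_s$ and $h$ lie in the same
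  component.
\end{proof}

\begin{rem}
  For unipotent $g$ the corollary is \cite[III.3.15]{SS}, which is quoted
  for this purpose in \cite{MS}. The idea of joining $v$ to $1$ by
  rescaling a logarithm is not new either. A reader willing to assume
  Springer's equivariant homeomorphism $\varepsilon$ from the nilpotent to
  the unipotent variety can replace this section by the observation that
  $a\mapsto\varepsilon(a\,\varepsilon^{-1}(v))$ joins $1$ to $v$ in
  $C_G(g)$. The construction of $\lambda$ from a trace form is due to
  Bardsley and Richardson \cite{BR}. The term quasi-logarithm is that of
  Kazhdan and Varshavsky \cite[\S1.8]{KV}, who show that such a map
  identifies the unipotent and nilpotent varieties.
\end{rem}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $(u,x)$ be a pair and put $H=C_G(u)$. By
  Proposition~\ref{prop:dictionary}, the fiber $\Phi^{-1}(u,x)$ is in
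  $H^o$-equivariant bijection with the set of Cartan cosets of $H$
  contained in $x$. This set is non-empty, because $x$ contains a
  semisimple element by Corollary~\ref{cor:semisimple}. It is a single
  $H^o$-orbit by Proposition~\ref{prop:conjugacy}. So the equivariant map
  $\Phi$ is surjective, and each of its fibers lies in one $G$-orbit.
  Hence $\Phi$ induces a bijection on $G$-orbits.
\end{proof}

\section{Bad characteristic}
\label{sec:bad}

The hypothesis on $p$ entered the last proof only through
Corollary~\ref{cor:semisimple}. Without it we obtain the following.

\begin{theorem}
  \label{thm:any}
  Let $p>0$ be arbitrary. Then $\Phi$ induces a bijection from the set of
  $G$-orbits of triples onto the set of $G$-orbits of those pairs $(u,x)$
  for which the order of $x$ is prime to $p$.
\end{theorem}

\begin{proof}
  The argument of \S\ref{sec:proof} shows that $\Phi^{-1}(u,x)$ is a single
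  $C_G^o(u)$-orbit if $x$ contains a semisimple element, and is empty
  otherwise. The map $C_G(u)\to A(u)$ preserves Jordan decompositions, so
  $x$ contains a semisimple element exactly when $x$ is semisimple in the
  finite group $A(u)$, that is, when its order is prime to $p$.
\end{proof}

\begin{rem}
  The restriction on $x$ cannot be dropped. If $G$ is simple, $p$ is bad
  and $u$ is regular unipotent, then $u\notin C_G^o(u)$
  \cite[4.12]{Springer66}. The image of $u$ in $A(u)$ is then a non-trivial
  element of $p$-power order.
\end{rem}

\end{document}
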